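\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eop}{\qquad\hspace*{\fill} $\blacksquare$}

\begin{document}

\title{\bf Short Proofs for Toughness and Vertex Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bauer, Broersma, van den Heuvel, Kahl and Schmeichel found the best monotone
degree condition for a graph to be $t$-tough when $t\ge1$, and showed that
its analogue for $t=1/k$ needs a number of conditions superpolynomial
in~$k$. We give short, self-contained proofs of both theorems. The first
reduces to bounding a single index. The second follows from one weighted
count of components, which also improves the bound. Their simple condition
for $t\le1$ is recovered along the way.
\end{abstract}

\section{Introduction}\label{s1}

All graphs are finite and simple. We write $G\cup H$ for the disjoint union
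of~$G$ and~$H$, $G+H$ for their join, and $\omega(G)$ for the number of
components of~$G$. For $t>0$, a graph~$G$ is \emph{$t$-tough} if no set
$X\subseteq V(G)$ has both $\omega(G-X)\ge2$ and $|X|<t\cdot\omega(G-X)$.

An \emph{$n$-sequence} is a list of integers $\pi=(d_1\le\dots\le d_n)$
between $0$ and $n-1$. It is \emph{graphical} if it is the degree
sequence~$\pi(G)$ of some graph~$G$, and it is then \emph{forcibly~$P$} if
all such graphs have the property~$P$. We write $\pi'\ge\pi$, and say
that~$\pi'$ \emph{majorizes}~$\pi$, if the inequality holds term by term.

\medskip
The model for the results considered here is the following theorem.

\begin{thm}[Chv\'atal \cite{Chvatal72}]\label{chv}
  A graphical $n$-sequence with $n\ge3$ is forcibly hamiltonian provided
  that $d_i\ge i+1$ or $d_{n-i}\ge n-i$ whenever $1\le i<\frac12n$.
\end{thm}

A disjunction $d_{i_1}\ge k_1\vee\dots\vee d_{i_q}\ge k_q$ is called a
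\emph{Chv\'atal-type condition}. It is \emph{weakly optimal} for~$P$ if each
$n$-sequence violating it, graphical or not, is majorized by the degree
sequence of a graph without~$P$. Suppose a list of weakly optimal conditions
suffices to force~$P$. Then it accepts every graphical sequence accepted by
any other sufficient criterion that is preserved when degrees increase, and
for this reason it is called a \emph{best monotone} theorem for~$P$.
Theorem~\ref{chv} is of this kind, as is the theorem of Bondy~\cite{Bondy69}
and Boesch~\cite{Boesch74} on $k$-connectivity.

Bauer, Broersma, van den Heuvel, Kahl and Schmeichel~\cite{BBHKS} proved two
contrasting theorems on toughness. For $t\ge1$ they gave a best monotone
theorem with fewer than~$n$ conditions. For $t=1/k$, with $k\ge2$,
$n=m(k+1)$ and $m\ge9$, they showed that at least
\begin{equation}\label{old}
  \frac{p(k-1)}{5(k+1)}\,n
\end{equation}
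weakly optimal conditions are necessary, where~$p$ is the partition function.
A similar growth for edge-connectivity had been found by
Kriesell~\cite{Kriesell}. The survey~\cite{Survey} restates both toughness
theorems without proof, and we know of no proofs other than the original
ones.

\medskip
Our purpose is to simplify both proofs. In Section~\ref{s2} we treat $t\ge1$.
The proof in~\cite{BBHKS} takes a maximal cutset, and uses a three-case
exchange argument and a separate computation to place an index in the
required range. We keep its degree estimates and, with one adjustment, its
index. The adjustment lets us use any cutset that violates toughness, and a
single inequality then gives both the range of the index and the failure of
the condition.

Sections~\ref{s3} and~\ref{s4} contain the lower bound. The proof
in~\cite{BBHKS} sorts the connected edge-maximal graphs that are not
$1/k$-tough into groups, compares degree sequences within a group and across
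groups, and estimates a difference of restricted partition numbers. We
replace all of these steps by one weighted count, and obtain the larger bound
$(\lfloor n/(k+1)\rfloor-1)\,p(k)$ with no divisibility assumption. In
Section~\ref{s5} we deduce the remaining toughness theorem of~\cite{BBHKS}
from the estimates of Section~\ref{s2}. No earlier result is used in any of
the proofs.

\section{The Best Monotone Theorem for $t\ge1$}\label{s2}

\begin{thm}[\cite{BBHKS}]\label{tge1}
  Let $t\ge1$ and $n\ge\lceil t\rceil+2$. A graphical $n$-sequence~$\pi$ is
  forcibly $t$-tough provided that
  \begin{equation}\tag{$*$}\label{star}
    d_{\lfloor i/t\rfloor}\ge i+1\quad\text{or}\quad
    d_{n-i}\ge n-\lfloor i/t\rfloor
  \end{equation}
  for every integer~$i$ with $t\le i<tn/(t+1)$.
\end{thm}

As observed in~\cite{BBHKS}, these conditions are weakly optimal, so the
theorem is best monotone. Indeed, a sequence violating~\eqref{star} is
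majorized by the degree sequence of $K_i+(\overline{K_j}\cup K_{n-i-j})$,
where $j=\lfloor i/t\rfloor$, and deleting the~$K_i$ leaves $j+1>i/t$
components.

\bigskip
\noindent\textbf{Proof of Theorem~\ref{tge1}:}
Suppose that $\pi=\pi(G)$, and that deleting some~$x$ vertices from~$G$
leaves $w\ge2$ components, with $x<tw$. Let $h_1\ge\dots\ge h_w$ be their
orders, and put
\[a=x+h_2-1,\qquad s=h_2+\dots+h_w\ge w+h_2-2.\]
A vertex in a component of order~$h$ has degree at most $x+h-1$ in~$G$, and
$x+h_1-1=n-1-s$. Hence
\begin{equation}\label{cut}
  d_s\le a\le n-1-s\qquad\text{and}\qquad d_{n-x}\le n-1-s.
\end{equation}
Take $i=\max\{a,\lceil t\rceil\}$ and $j=\lfloor i/t\rfloor\ge1$. Since
$t\ge1$, we have
\[a<t(w+h_2-1)\le t(s+1)\qquad\text{and}\qquad
  \lceil t\rceil<2t\le t(s+1),\]
and so $j\le s$.

It follows that $i+j<n$: either $i=a$ and~\eqref{cut} applies, or
$i=\lceil t\rceil\le n-2$ and $j=1$. Thus $i/t<j+1\le n-i$, which gives
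$t\le i<tn/(t+1)$. But $i\ge a\ge x$, so~\eqref{cut} yields
\[d_j\le d_s\le i\qquad\text{and}\qquad d_{n-i}\le d_{n-x}<n-j,\]
contrary to~\eqref{star}.\eop

\section{Counting Chv\'atal-Type Conditions}\label{s3}

Among the degree sequences of the $n$-vertex graphs without a property~$P$,
those that are maximal under majorization are called \emph{sinks}. The next
lemma is from~\cite{BBHKS}; see also~\cite[Theorem~2.2]{Survey}. We include a
direct proof.

\begin{lem}\label{count}
  If a list of weakly optimal Chv\'atal-type conditions on $n$-sequences
  suffices to force~$P$, then it has at least as many members as there are
  sinks.
\end{lem}

\noindent\textbf{Proof:}
Each sink violates some condition in the list. If sinks~$\pi$ and~$\pi'$
violate the same one, then so does their termwise maximum. By weak
optimality, some graph~$G$ without~$P$ then has $\pi(G)\ge\pi$ and
$\pi(G)\ge\pi'$. Maximality gives $\pi=\pi(G)=\pi'$.\eop

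\section{The Lower Bound for $t=1/k$}\label{s4}

Throughout this section $k\ge1$ is an integer and~$P$ is the property of
being $1/k$-tough. The proof in~\cite{BBHKS} considers all joins of~$K_j$
with a union of $kj+1$ cliques. We show that such a graph gives a sink
whenever at most~$k$ of the cliques have more than one vertex. The idea is
that~$r$ further vertices in the cutset must be paid for by~$kr$ further
components, while each of these~$k$ cliques can supply at most~$r$. To make
this precise we count components by summing reciprocals over the vertices, a
device familiar from the Caro--Wei bound~\cite{Caro,Wei}.

\begin{lem}\label{sink}
  For all positive integers $j,c_1,\dots,c_k$, the degree sequence of
  \[G=K_j+\bigl(K_{c_1}\cup\dots\cup K_{c_k}\cup
    \overline{K_{k(j-1)+1}}\bigr)\]
  is a sink.
\end{lem}

\noindent\textbf{Proof of Lemma~\ref{sink}:}
Let $X=V(K_j)$. Since $\omega(G-X)=kj+1$, the graph~$G$ is not $1/k$-tough.
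Suppose that~$G'$ is not $1/k$-tough either, and that $\pi(G')\ge\pi(G)$.
Identify the two vertex sets so that $\deg_{G'}(v)\ge\deg_G(v)$ for all~$v$,
and choose~$X'$ such that $G'-X'$ is disconnected and has more than $k|X'|$
components. The vertices of~$X$ are adjacent in~$G'$ to all other vertices,
so $X\subseteq X'$. Write $|X'|=j+r$.

For $v\notin X'$, let $c(v)$ and $c'(v)$ be the orders of the components
containing~$v$ in $G-X$ and in $G'-X'$. Then
\begin{equation}\label{deg}
  c(v)+j-1=\deg_G(v)\le\deg_{G'}(v)\le c'(v)+j+r-1,
\end{equation}
so $c(v)\le c'(v)+r\le(r+1)\,c'(v)$. Give each vertex of~$K_{c_\ell}$ the
weight $\mu(v)=(r+1)/c_\ell$, and each of the other $k(j-1)+1$ vertices of
$G-X$ the weight $\mu(v)=1$. Then $1/c'(v)\le\mu(v)$ for all $v\notin X'$,
and therefore
\begin{align*}
  k(j+r)+1\;\le\;\omega(G'-X')\;&=\;\sum_{v\notin X'}\frac1{c'(v)}
    \;\le\;\sum_{v\notin X}\mu(v)\\
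  &=\;k(r+1)+k(j-1)+1\;=\;k(j+r)+1.
\end{align*}
So equality holds throughout. As the weights are positive, $X'=X$ and $r=0$,
and $c'(v)=1/\mu(v)=c(v)$ for all $v\notin X$. Now~\eqref{deg} gives
$\pi(G')=\pi(G)$.\eop

\begin{thm}\label{super}
  Let $n\ge2(k+1)$. A best monotone $1/k$-tough theorem for $n$-sequences
  that consists of weakly optimal Chv\'atal-type conditions has at least
  \[\Bigl(\Bigl\lfloor\frac n{k+1}\Bigr\rfloor-1\Bigr)\,p(k)\]
  conditions.
\end{thm}

\noindent\textbf{Proof:}
Choose~$j$ with $1\le j\le\lfloor n/(k+1)\rfloor-1$, and a partition of~$k$,
padded with zeros as $\lambda_1\ge\dots\ge\lambda_k\ge0$. With
$c_\ell=\lambda_\ell+1$, the graph in Lemma~\ref{sink} has $(k+1)(j+1)\le n$
vertices. Increase~$c_1$ until it has exactly~$n$.

The resulting sink determines our choices. It has exactly~$j$ entries equal
to $n-1$, and each component of order~$c$ in $G-V(K_j)$ contributes~$c$
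entries equal to $c+j-1$. This recovers~$j$ and $c_1\ge\dots\ge c_k$, hence
$\lambda_2,\dots,\lambda_k$, and hence the partition. So the sinks are
distinct, and Lemma~\ref{count} applies.\eop

\bigskip
For $n=m(k+1)$ with $m\ge2$, the bound is
$(m-1)\,p(k)\ge\frac15m\,p(k-1)$, so Theorem~\ref{super}
contains~\eqref{old}. The growth in~$k$ is superpolynomial because
$\log p(k)\sim\pi\sqrt{2k/3}$ \cite{HR}.

Lemma~\ref{sink} also shows that for fixed $k\ge2$ the number of conditions
is not linear in~$n$. Put $q=\lfloor n/(2k+1)\rfloor$, choose
$j,c_2,\dots,c_k$ freely from $\{1,\dots,q\}$, and choose~$c_1$ to make the
order~$n$. Then $c_1\ge n-2kq\ge q$, so the sink determines~$j$ and the
multiset $\{c_2,\dots,c_k\}$. Hence at least $q^k/(k-1)!$ conditions are
needed.

\section{The Simple Theorem for $t\le1$}\label{s5}

The estimates~\eqref{cut} do not involve~$t$. They also give the last theorem
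of~\cite{BBHKS}, with essentially the index used there and without an appeal
to the Bondy--Boesch theorem.

\begin{thm}[\cite{BBHKS}]\label{simple}
  Let $0<t\le1$, $k=\lfloor1/t\rfloor$ and $n\ge k+2$. A graphical
  $n$-sequence is forcibly $t$-tough provided that
  \begin{itemize}
  \item[\rm(i)] $d_i\ge i-k+2$ or $d_{n-i+k-1}\ge n-i$ whenever
    $k\le i<\frac12(n+k-1)$, and
  \item[\rm(ii)] $d_i\ge i$ or $d_n\ge n-i$ whenever $1\le i\le\frac12n$.
  \end{itemize}
\end{thm}

\noindent\textbf{Proof:}
Suppose a graph with this degree sequence is not $t$-tough, and define
$x,w,h_2,a,s$ as in the proof of Theorem~\ref{tge1}. Then $w\ge kx+1$. If
$x=0$, then $i=h_2=a+1$ is at most both~$s$ and $\frac12n$, and~\eqref{cut}
contradicts~(ii).

If $x\ge1$, take $i=a+k-1\ge k$. Then $i\le kx+h_2-1\le w+h_2-2\le s$.
By~\eqref{cut} we have $2i-k+1=i+a<n$, so~$i$ is in the range of~(i). We also
have $d_i\le a=i-k+1$ and $d_{n-i+k-1}=d_{n-a}\le d_{n-x}<n-i$, which
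contradicts~(i).\eop

\end{document}
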